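\documentclass[nofootinbib,aps]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\cO}{{\cal O}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\negl}{O(\lambda^{-\infty})}

\begin{document}

\title{\large\bf Spinfoam Area Correlations on Triangulations with Many 4-Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study area correlations in the Riemannian Barrett--Crane model with any number of
4-simplices. We prove that a Gaussian boundary state suppresses the degenerate and wrongly oriented
configurations at every vertex, so that the state sum equals an area Regge path integral to all
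orders in the Planck length. This holds for generic backgrounds in two settings: on shellable balls
without interior edges, with all spins summed; and on every triangulated region of $\R^4$, with the
spins kept within a fixed fraction of their background values. We obtain the complete expansion of
the $n$-point functions, using a Gaussian bulk regulator in the second setting. We also prove the
conjectured quadratic dependence of the next to leading order on the face amplitude exponent.
\end{abstract}

\maketitle

\section{Introduction}

Rovelli's construction of the graviton propagator \cite{Rovelli,BMRS} pairs a spinfoam amplitude with
a boundary state peaked on a classical geometry. In the Barrett--Crane (BC) model \cite{BC} it meets an
obstacle. For spins of order $\lambda$, the Regge term of the vertex amplitude has size
$\lambda^{-9/2}$, while degenerate configurations contribute $\lambda^{-2}$ \cite{BCE,BS,FL}.
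Livine and Speziale \cite{LS} treated one equilateral 4-simplex, with a boundary state built from Bessel
functions. They showed that the degenerate configurations drop out and that the 2-point function
decays as $1/\lambda$. They left general triangulations open.

For one simplex, 3-point functions were then computed in \cite{BM}. The next to leading order was
studied numerically in \cite{CKLS}, and conjectured to be quadratic in the exponent of the face
amplitude. With several simplices there is a new difficulty. The boundary state fixes only
\emph{sums} of dihedral angles, and only at boundary triangles, while each simplex may be degenerate or
reversed independently of the others. Small complexes were treated in \cite{BMRS,MR} by substituting the
asymptotic form of the vertex. Bianchi and Satz \cite{BSatz} argued that the boundary state selects one
sector on a general triangulation; they worked in length Regge calculus, with a postulated form of the
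vertex. Hellmann and Kami\'nski \cite{HK} derived necessary conditions for a configuration to contribute
to the exact state sum, and their solutions include the degenerate and reversed ones. For the EPRL
model, propagators were computed on one vertex \cite{EPRLprop}. Work on many vertices
expands about a chosen geometric branch \cite{many}, and modified vertices have been proposed to remove
the other branches \cite{proper}. We know of no earlier proof that the boundary state alone removes
them from a 4d state sum on triangulations of arbitrary size.

We give such a proof for the BC model. The first result concerns shellable 4-balls without interior
edges, which can have any number of interior triangles. We sum over all spins, small ones included.
Under an explicit generic condition on the background, the sum reduces to first order area
Regge calculus, and every $n$-point function has a complete expansion in $1/\lambda$. No condition on the
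shapes is needed when there are no interior triangles.

The second result concerns an arbitrary triangulated region of $\R^4$, with vertices in generic position.
Here the bulk sums may diverge, so we restrict the spins smoothly to a neighbourhood of the
background of size proportional to $\lambda$. All the unwanted sectors are still present in this
range. We prove that they are suppressed at every vertex, however far it lies from the boundary.

In both cases the leading order is independent of the face and edge amplitudes, as expected in
\cite{LS}. We also prove the conjecture of \cite{CKLS} and compute its coefficients. We use the original
Gaussian states of \cite{Rovelli}, with arbitrary covariance, and need no information on complex
saddle points.

Section \ref{SecAmp} describes the vertex amplitude, and Section \ref{SecCorr} defines the correlations.
Section \ref{SecLoc} localises them on stationary configurations, and Section \ref{SecSup} shows that
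these are all geometric. The main theorem is in Section \ref{SecSaddle}, and Section \ref{SecConc}
discusses its limits. Two geometric lemmas are proved in the Appendix. Areas are measured in Planck units.

\section{Spinfoam amplitudes: the $\{10j\}$ symbol as an oscillatory integral}
\label{SecAmp}

Let a 4-simplex have vertices $x_1,\dots,x_5$. Tetrahedron $I$ omits $x_I$, and triangle $IJ$ omits
$x_I$ and $x_J$. We label triangles by $d=2j+1$, and identify $\SU(2)$ with the unit quaternions
$S^3\subset\R^4$. The vertex amplitude is
\be\label{10j}
\{10j\}=\int\prod_{I=1}^5 dn_I\prod_{I<J}\chi_{d_{IJ}}(-n_I^{-1}n_J),\qquad
\chi_d(g)=\frac{\sin d\theta}{\sin\theta},\quad \cos\theta={\rm Re}\,g .
\ee
The minus signs give the usual factor $(-1)^{\sum 2j}$ \cite{BS,CKLS}. The symbol vanishes unless each
tetrahedron is admissible: its four labels have an even sum, and none exceeds the sum of the other three.

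To treat degenerate configurations together with the others we use the Kirillov formula, as in \cite{BS}:
\be
\chi_d(e^X)=d\,\frac{|X|}{\sin|X|}\int_{S^2}\frac{d^2\hat u}{4\pi}\,e^{id\,\hat u\cdot X},\qquad |X|<\pi .
\ee
Take a smooth function $f$ that vanishes near $-1$ and satisfies $f(g)+f(-g)=1$. Apply the formula to both
terms of $\chi_d(g)=f(g)\chi_d(g)+(-1)^{d-1}f(-g)\chi_d(-g)$. This gives the exact representation
\be\label{osc}
\{10j\}=\Big(\prod_{I<J}d_{IJ}\Big)\int_Y dy\;b(y)\,e^{i\sum d_{IJ}\,\omega_{IJ}(y)},\qquad
\omega=s\pi+\hat u\cdot\log\big((-1)^s g\big),
\ee
where $g=-n_I^{-1}n_J$. A point $y$ of the compact manifold $Y$ consists of the five $n_I$, and of
$\hat u\in S^2$ and $s\in\{0,1\}$ for each triangle. The function $b$ is smooth and independent of the
spins, and the $\omega_{IJ}$ are smooth near its support.

\subsection*{Geometrical interpretation of the stationary points}

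An \emph{equilibrium} with areas $a_{IJ}\ge0$ consists of five unit vectors $n_I\in\R^4$, angles
$\theta_{IJ}=\theta_{JI}$ modulo $2\pi$, and unit vectors $U_{IJ}\perp n_I$ for the pairs with $a_{IJ}>0$.
For these pairs we require
\be\label{equil}
n_J=-\cos\theta_{IJ}\,n_I+\sin\theta_{IJ}\,U_{IJ},\qquad
U_{JI}=\sin\theta_{IJ}\,n_I+\cos\theta_{IJ}\,U_{IJ},\qquad \sum_J a_{IJ}U_{IJ}=0 .
\ee
The $n_I$ need not span $\R^4$, and they may coincide.

Every stationary point of $\sum a_{IJ}\omega_{IJ}$ gives an equilibrium with $\theta=\omega$. Indeed, if
$a_{IJ}>0$, stationarity in $\hat u$ gives $g=e^{\omega\hat u}$. Then
$d\omega=\hat u\cdot g^{-1}dg=\hat u\cdot(n_J^{-1}dn_J-n_I^{-1}dn_I)$, and \eqref{equil} holds with
$U_{IJ}=-n_I\hat u$ and $U_{JI}=n_J\hat u$.

A non-degenerate Euclidean 4-simplex defines an equilibrium through its outward normals $\bar n_I$, its
areas $\bar a_{IJ}$ and its interior dihedral angles $\bar\theta_{IJ}$ \cite{BW}. The \emph{flip} of $n_I$
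reverses $n_I$ and the four $U_{IJ}$, and adds $\pi$ to the four $\theta_{IJ}$. It preserves
\eqref{equil}. Given a simplex, we call an equilibrium \emph{geometric} if it equals the equilibrium of
that simplex up to flips and $\OO(4)$. The others include the reversed equilibrium
$(-\bar\theta,-\bar U)$, other simplices with the same areas, and the lower-dimensional solutions listed in
\cite{BS}. We will not need their classification.

In a smooth family of equilibria with positive areas, \eqref{equil} implies
$d\theta_{IJ}=U_{IJ}\cdot dn_I+U_{JI}\cdot dn_J$. Hence every such family obeys the Schl\"afli identity
\be\label{schl}
\sum_{I<J}a_{IJ}\,d\theta_{IJ}=0,\qquad\text{that is,}\qquad d(a\cdot\theta)=\theta\cdot da .
\ee
If the ten $da_{IJ}$ are independent, it follows that $\theta$ is locally the gradient of a function of the
areas alone. The areas are independent at a generic Euclidean simplex. To see this, note that their Jacobian
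with respect to the lengths at the regular simplex is a multiple of the adjacency matrix of the Petersen
graph, whose eigenvalues are $3,1,-2$.

\section{The correlation functions}
\label{SecCorr}

Let $\Delta$ be a triangulated compact 4-manifold with boundary, with $V$ 4-simplices $\sigma$ and $T$
triangles $t$. A \emph{background} assigns a non-degenerate Euclidean metric to each $\sigma$. The areas
$\bar a_t$ must agree between simplices, and
\be
\Theta_t:=\sum_{\sigma\supset t}\bar\theta_{\sigma t}
\ee
must equal $2\pi$ at interior triangles. Any linear embedding of $\Delta$ in $\R^4$ is a background.
Write $a=d/\lambda$. For a smooth, polynomially bounded function $\cO(a)$, set
\be\label{Z}
Z[\cO]=\sum_{d\in\Z_{>0}^T}\mu(d)\,\kappa(a)\,\cO(a)\,
e^{-\frac\lambda2(a-\bar a)\cdot\alpha(a-\bar a)-i\Theta\cdot d}\prod_\sigma\{10j\}_\sigma,
\qquad \mean\cO=\frac{Z[\cO]}{Z[1]} .
\ee
Here $\alpha=\alpha_\partial\oplus\alpha_{\rm int}$. The boundary block $\alpha_\partial$ is any complex
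symmetric matrix with positive definite real part. The interior block $\alpha_{\rm int}$ is real,
symmetric and positive semidefinite. Interior triangles drop out of the phase, so for $\alpha_{\rm int}=0$
the exponential is just the boundary state of \cite{Rovelli}. The function $\kappa$ is specified below.
The field insertions and the 2-point function are
\be
h_t=\frac{a_t^2}{\bar a_t^2}-1,\qquad W_{tt'}=\mean{h_th_{t'}} .
\ee

The weight $\mu$ is a product of face and edge amplitudes, each depending on the labels of one triangle
or one tetrahedron. We assume that each factor is polynomially bounded on admissible labels. When its own
arguments are admissible and near their background values, we assume that it has the form
$\lambda^{p'}w(a,1/\lambda)$, with $w$ smooth and $w(\bar a,0)\neq0$. Let $p$ be the sum of the exponents $p'$.

This allows any power of $d_t$. It also allows any power of the dimension of the intertwiner space,
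\be
\tfrac12\big[\min(d_1+d_2,d_3+d_4)-\max(|d_1-d_2|,|d_3-d_4|)\big],
\ee
provided no two faces of that tetrahedron have the same total background area as the other two.
The values of $\mu$ on inadmissible labels do not enter \eqref{Z}. On such labels we define each factor by
its smooth formula near the background, and as zero elsewhere.

\subsection*{Two classes of triangulations}

\begin{itemize}
\item[(A)] \emph{The full state sum.} The simplices can be ordered $\sigma_1,\dots,\sigma_V$ so that each
one after the first meets the union of its predecessors in one tetrahedron or in the union of two. We take
$\kappa=1$ and $\alpha_{\rm int}=0$.
\item[(B)] \emph{Arbitrary triangulations.} $\Delta$ is any triangulation linearly embedded in $\R^4$, with
the induced background. The function $\kappa$ is smooth, independent of $\lambda$, equal to $1$ near
$\bar a$, and supported in a small neighbourhood of $\bar a$.
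\end{itemize}

Class (A) consists of the shellable 4-balls without interior edges. Each gluing along two tetrahedra creates
an interior triangle. The class contains the stacked triangulations, the complexes formed by any number of
simplices around a triangle, and the Delaunay triangulations of neighbourly 4-polytopes.

In case (A) we label the tetrahedra along which $\sigma_r$ is glued as $5$, or as $4$ and $5$. Its other
tetrahedra lie on the boundary or in later simplices. Only the triangle $45$ can fail to lie in one of them,
and admissibility bounds its label by $d_{14}+d_{24}+d_{34}$. So every label is at most $3^V$ times the
largest boundary label, and \eqref{Z} converges absolutely.

In case (B), neither $\kappa$ nor $\alpha_{\rm int}$ distinguishes the geometric equilibrium from the other
equilibria with areas $\bar a$. Any selection among them must come from the phase on the boundary.

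\section{The correlations as oscillatory integrals}
\label{SecLoc}

Insert \eqref{osc} in \eqref{Z}. The result is a sum over $a$ and an integral over $y\in Y^V$, with the phase
\be\label{phase}
\lambda\sum_t a_t\,\big(\Omega_t(y)-\Theta_t\big),\qquad \Omega_t=\sum_{\sigma\supset t}\omega_{\sigma t}.
\ee
Away from the background we have assumed no regularity of $\mu$, so we cannot freely vary the areas there.
Given $a$, call a triangle \emph{settled} if every tetrahedron containing it has its four background areas.

A \emph{stationary configuration} consists of areas $a_t\geq0$ and an equilibrium with these areas on each
$\sigma$, such that
\be\label{stat}
a_t=\bar a_t\ \text{ on the boundary},\qquad
\sum_{\sigma\supset t}\theta_{\sigma t}=\Theta_t\pmod{2\pi}\ \text{ at every settled triangle}.
\ee

\begin{lem}\label{loc}
Suppose that $(a^0,y^0)$ does not define a stationary configuration. Then it has a neighbourhood such that
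inserting any smooth function of $(a,y)$ supported there makes $Z[\cO]=\negl$.
\end{lem}

\begin{proof}
There are polynomially many terms, each polynomially bounded. One of three cases occurs.

If $a^0\neq\bar a$ on the boundary, the Gaussian is exponentially small near $a^0$.

If the $y$-gradient of $\sum_ta^0_t\Omega_t$ is non-zero at $y^0$, we integrate by parts in $y$. Each step
gains $\lambda^{-1}$, uniformly for $a$ near $a^0$. This remains true when some $a^0_t$ vanish.

Otherwise $y^0$ gives an equilibrium on each simplex, and $\Omega_t(y^0)-\Theta_t\notin2\pi\Z$ for some
settled $t$. We then sum over $d_t$ first. Every factor of $\mu$ that involves $d_t$ is given by its smooth
formula. So the coefficient of $e^{id_t(\Omega_t-\Theta_t)}$ has compact support in $d_t>0$, and its $r$-th
differences are $O(\lambda^{C-r/2})$, with $C$ independent of $r$. Each summation by parts introduces
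only the bounded factor $(1-e^{i(\Omega_t-\Theta_t)})^{-1}$, and $r$ is arbitrary.
\end{proof}

These conditions are of the same kind as the wave front set conditions of \cite{HK}. The main task is to
solve them.

\section{Suppression of the degenerate configurations}
\label{SecSup}

Call a stationary configuration geometric if $a=\bar a$ and all its equilibria are geometric with respect to
the background.

\subsection*{Shellable balls without interior edges}

We propagate the boundary data inwards, one simplex at a time. A layer by layer picture was suggested in
\cite{BSatz}, and removing simplices is the evolution step of canonical Regge calculus \cite{DH}. What we
need in addition is uniqueness among \emph{all} equilibria. In the Appendix we define when a simplex is
\emph{rigid} at the edge $x_4x_5$, by the non-vanishing of nine explicit $3\times3$ determinants. We prove
there the following lemma.

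\begin{lem}\label{rigid}
Consider a Euclidean simplex and an equilibrium.
\begin{enumerate}
\item[(a)] Suppose that they share all ten areas and the six angles $\theta_{IJ}$ with $I,J\le4$. Then they agree up
to $\OO(4)$ and a flip of $n_5$.
\item[(b)] Suppose that the simplex is rigid at $x_4x_5$, and that they share $\theta_{12},\theta_{23},\theta_{31}$ and
all areas except possibly $a_{45}$. Then they share $a_{45}$, and agree up to $\OO(4)$ and flips of $n_4,n_5$.
\item[(c)] In either case, a first variation of the simplex that preserves the listed data preserves all its
areas and angles.
\item[(d)] The simplices that are not rigid lie in the zero set of a non-zero analytic function of the lengths.
\end{enumerate}
\end{lem}

\begin{prop}\label{propA}
In case (A), suppose that each simplex glued along two tetrahedra is rigid at its new edge $x_4x_5$. Then every
stationary configuration is geometric.
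\end{prop}

\begin{proof}
Flipping an interior tetrahedron in both simplices that contain it preserves \eqref{stat}. We show by
descending induction on $r\ge2$ that, after such double flips, $\sigma_r,\dots,\sigma_V$ have exactly their
background areas and angles.

Assume this for the simplices after $\sigma_r$. The tetrahedra of $\sigma_r$ that are not glued to its
predecessors lie on the boundary or in later simplices, so they have their background areas. A triangle $t$
between two of these tetrahedra belongs to no earlier simplex. It is therefore settled, and \eqref{stat}
gives $\theta_{\sigma_rt}=\bar\theta_{\sigma_rt}$.

These are the data of Lemma \ref{rigid}(a) or (b). So $\sigma_r$ agrees with the background up to flips of its
glued tetrahedra. We undo them by double flips, which affect only $\sigma_r$ and earlier simplices.
Finally, Lemma \ref{rigid}(a) applies to $\sigma_1$.
\end{proof}

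\subsection*{Arbitrary triangulations}

With interior edges or vertices this induction stops, because we reach simplices with too few known angles.
We use instead the freedom to move the background. The following lemma is also proved in the Appendix.

\begin{lem}\label{family}
Let $x=(x_1,\dots,x_5)$ range over an open set of Euclidean simplices. Let an equilibrium with areas
$\bar a(x)$ depend analytically and algebraically on $x$. If $\theta_{45}-\bar\theta_{45}$ does not depend on
$x_4$, then the equilibrium is geometric for some $x$.
\end{lem}

\begin{prop}\label{propB}
In case (B), let the vertex positions lie outside a certain proper algebraic subset, which depends only on
$\Delta$. Then every stationary configuration with $a=\bar a$ is geometric.
\end{prop}

\begin{proof}
At $a=\bar a$ all triangles are settled. Equations \eqref{equil} and \eqref{stat} are polynomial in the areas,
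the vectors, and the sines and cosines of the angles. So the positions $x$ that admit a non-geometric solution
form a semialgebraic set. It suffices to show that this set has empty interior.

Suppose that it does not. A semialgebraic family of non-empty sets has a semialgebraic selection, which is
analytic on a dense open subset \cite{BCR}. So on some open ball of positions there is a non-geometric
solution depending analytically and algebraically on $x$. Shrinking the ball, we may assume that the set
$\cal B$ of simplices with non-geometric equilibria is constant, and that each simplex has independent areas.

Put $\beta_{\sigma t}=\theta_{\sigma t}-\bar\theta_{\sigma t}$. By \eqref{schl}, this is locally a function of
the areas of $\sigma$. In particular it depends only on the vertices of $\sigma$. For $\sigma\notin\cal B$ it
is a constant multiple of $\pi$. Thus \eqref{stat} gives
\be\label{sumB}
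\sum_{\sigma\in{\cal B},\ \sigma\supset t}\beta_{\sigma t}={\rm const}\qquad\text{for every }t .
\ee

The simplices of $\cal B$ fill a non-empty bounded region of $\R^4$. So some $\sigma\in\cal B$ has a
tetrahedron $x_1x_2x_3x_4$ that it shares with no other member of $\cal B$. Take $t=x_1x_2x_3$ in
\eqref{sumB}. No other simplex in the sum contains $x_4$, so $\beta_{\sigma t}$ does not depend on $x_4$.
Now fix the vertices outside $\sigma$. Lemma \ref{family} contradicts $\sigma\in\cal B$.
\end{proof}

\section{The saddle point expansion}
\label{SecSaddle}

The dihedral angles of Euclidean 4-simplices form a smooth hypersurface $M\subset(0,\pi)^{10}$, on which the Gram
determinant vanishes. By \eqref{schl}, its normal is the vector of areas. For $\theta_\sigma\in M$ define
\be\label{S}
S(a,\theta)=\sum_ta_t\Big(\sum_{\sigma\supset t}\theta_{\sigma t}-\Theta_t\Big)
+\frac i2\,(a-\bar a)\cdot\alpha\,(a-\bar a).
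\ee
This is the area Regge action in first order form \cite{Barrett}, together with the Gaussian. It vanishes
and is stationary at $(\bar a,\bar\theta)$. Stationarity in $\theta_\sigma$ says that $(a|_\sigma,\theta_\sigma)$ are
the areas and angles of a Euclidean simplex. So the linearised equations with a source $J$ are
\be\label{lin}
(\alpha\dot a)_t-i\sum_{\sigma\supset t}\dot\theta_{\sigma t}=J_t ,
\ee
where each $(\dot a|_\sigma,\dot\theta_\sigma)$ is a complexified first variation of the simplex $\sigma$.

\begin{theo}
In case (A), assume the rigidity condition of Proposition \ref{propA}. In case (B), assume that the vertex
positions avoid a proper algebraic subset and that the support of $\kappa$ is small enough. Then the following
hold as $\lambda\to\infty$.
\begin{enumerate}
\item[(i)] Only the geometric sector contributes:
\be\label{main}
Z[\cO]=C_\Delta\,\lambda^T\int d^Ta\int_{M^V}\prod_\sigma d\nu_\sigma(\theta_\sigma)\;
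\kappa_1(a)\,\mu(\lambda a)\,\cO(a)\,e^{i\lambda S(a,\theta)}+\negl .
\ee
Here $C_\Delta\ne0$, and $\kappa_1$ is a cutoff equal to $1$ near $\bar a$. Each $\nu_\sigma$ is a smooth density,
independent of $\lambda$, supported near $\bar\theta_\sigma$ and positive at that point.
\item[(ii)] The system \eqref{lin} has a unique solution for every $J$ in case (A), and in case (B) if
$\alpha_{\rm int}$ is positive definite.
\item[(iii)] Whenever \eqref{lin} is uniquely solvable, write $\dot a=GJ$. Then
$Z[1]\sim z_0\,\lambda^{p+(T-9V)/2}$ with $z_0\neq0$. The connected $n$-point functions have complete asymptotic
expansions
\be\label{npoint}
\mean{h_{t_1}\cdots h_{t_n}}_{\rm c}\sim\lambda^{1-n}\sum_{r\ge0}f^{(r)}_{t_1\dots t_n}\lambda^{-r},
\ee
and $f^{(0)}$ does not depend on $\mu$. In particular,
\be\label{W}
W_{tt'}=\frac{4\,G_{tt'}}{\bar a_t\,\bar a_{t'}}\,\frac1\lambda+O(\lambda^{-2}).
\ee
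\end{enumerate}
\end{theo}

When each simplex has independent areas, $G=(\alpha-iH)^{-1}$, where
$H=\sum_\sigma\partial\bar\theta_\sigma/\partial a$ is the Hessian of the area Regge action. This is the
form anticipated in \cite{BM,BSatz,MR}. Rescaling the background solves \eqref{lin} with $J=\alpha\bar a$,
so $G\alpha\bar a=\bar a$ and $G\ne0$. Since $\lambda$ scales as a squared length, \eqref{W} is the inverse square
scaling found for one simplex in \cite{Rovelli,LS}.

\begin{proof}
We use two standard facts about $\int v\,e^{i\lambda S}$, for smooth compactly supported $v$ and
${\rm Im}\,S\ge0$ \cite[Theorems 7.7.1 and 7.7.5]{Hormander}. The integral is $\negl$ if $dS\neq0$ on the
support. It has the usual stationary phase expansion to all orders if there is exactly one stationary point,
with ${\rm Im}\,S=0$ and an invertible Hessian there.
\begin{enumerate}
\item \emph{Localisation.} Flips produce sixteen Gram matrices from that of the normals of $\sigma$. They are
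distinct, since the normals of a simplex do not split into two mutually orthogonal groups. Take a bump
function of the Gram matrix with small support, equal to $1$ near the background. Let $\varphi_\sigma$ be the sum of
its sixteen flipped copies.

In case (A), the Gaussian and the bound on the labels let us restrict $a$ smoothly to a compact set, with an
exponentially small error. By Proposition \ref{propA}, the support of $1-\kappa_1\prod_\sigma\varphi_\sigma$ contains no
stationary configuration. By Lemma \ref{loc} and a finite partition of unity, it contributes $\negl$.

In case (B), Proposition \ref{propB} shows that finitely many neighbourhoods from Lemma \ref{loc} cover
$\{\bar a\}\times{\rm supp}(1-\prod_\sigma\varphi_\sigma)$. They still cover when $\{\bar a\}$ is replaced by a small
enough ${\rm supp}\,\kappa$, and we put $\kappa_1=\kappa$. In both cases we may therefore replace $\kappa$ by
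$\kappa_1\prod_\sigma\varphi_\sigma$.

\item \emph{Reduction to angles.} We return to the form \eqref{10j}. A flip of $n_I$ multiplies its integrand by
$(-1)^{\sum_Jd_{IJ}}$. So the sixteen copies add if all five sums are even, and cancel otherwise. This restricts $d$
to the lattice $\Lambda\subset\Z^T$ of labels with an even sum on every tetrahedron.

Near the background the $n_I$ are the normals of a Euclidean simplex. The map from them to the angles is a
submersion onto an open subset of $M$, whose fibres are $\OO(4)$ orbits. Each vertex thus becomes
$16\int d\nu_\sigma\prod_t\sin(d_t\theta_{\sigma t})$. The density $\nu_\sigma$ is the image of the Haar measure,
multiplied by the bump function and by $\prod_t1/\sin\theta_{\sigma t}$.

\item \emph{Poisson summation.} Expand the sines into exponentials, with signs $\epsilon_{\sigma t}$, and apply Poisson
summation on $\Lambda$. We get integrals like \eqref{main}, with $\theta_{\sigma t}$ replaced by
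$\epsilon_{\sigma t}\theta_{\sigma t}$ and $\Theta$ by $\Theta+\xi$. The lattice of vectors $\xi$ is generated by $2\pi\Z^T$
and by the vectors equal to $\pi$ on the four faces of one tetrahedron and to zero elsewhere.

For large $|\xi|$, integration by parts in $a$ gains arbitrary powers of $(\lambda|\xi|)^{-1}$. Finitely many
terms remain. For small supports, each is $\negl$ unless its phase is stationary at $(\bar a,\bar\theta)$.

Stationarity in $\theta_\sigma$ makes $(\epsilon_{\sigma t}\bar a_t)$ normal to $M$, so
$\epsilon_{\sigma t}=\epsilon_\sigma$. Stationarity in $a$ gives $\sum_\sigma\epsilon_\sigma\bar\theta_{\sigma t}=\Theta_t+\xi_t$.
Flips in single simplices absorb $\xi$ modulo $2\pi$. After these flips, the equilibria
$(\epsilon_\sigma\bar\theta,\epsilon_\sigma\bar U)$ form a stationary configuration, which must be geometric.

If $\epsilon_\sigma=-1$, this means $-\bar\theta_{\sigma t}=\bar\theta_{\sigma t}$ modulo $\pi$ for all ten triangles. The five
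normals would then be orthogonal in $\R^4$, which is impossible. So all signs are $+$, and $\xi=0$. This proves
(i), with $C_\Delta=(-64)^{-V}/[\Z^T:\Lambda]$.

\item \emph{The Hessian.} The null vectors $v$ of $S''$ are the solutions of \eqref{lin} with $J=0$. The Hessian is
a real symmetric matrix plus $i\alpha$. Hence
$0={\rm Im}\,v^\dagger S''v=\dot a^\dagger({\rm Re}\,\alpha)\dot a$. So $\dot a$ vanishes on the boundary and
$\alpha\dot a=0$. Then $\sum_\sigma\dot\theta_{\sigma t}=0$ for all $t$, and we may take $v$ real.

In case (A), the induction of Proposition \ref{propA}, with Lemma \ref{rigid}(c), gives $v=0$. In case (B) with
$\alpha_{\rm int}$ positive definite, we have $\dot a=0$. For generic positions each simplex has independent areas,
so $\dot\theta=0$. This proves (ii).

\item \emph{The expansion.} If $S''$ is invertible, we take the supports so small that $(\bar a,\bar\theta)$ is the only
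stationary point. There are $T+9V$ variables, and the leading amplitude is non-zero at that point. This gives the
asymptotics of $Z[1]$.

The coefficients of the expansion are sums over Feynman graphs, and connected functions are sums over connected
graphs. The propagator is $(-i\lambda S'')^{-1}$, whose area block is $G/\lambda$. Vertices from $S$ have order
$\lambda$. Vertices from the insertions and from the logarithm of the measure have order at most $1$. A connected graph
with $n$ insertions, $m$ measure vertices and $L$ loops therefore has order at most
\be\label{count}
\lambda^{1-n-m-L}.
\ee
This gives \eqref{npoint}, and $f^{(0)}$ comes from trees without measure vertices. Since $h_t(\bar a)=0$, we have
$\mean{h_t}=O(\lambda^{-1})$, and \eqref{W} follows.\qedhere
\end{enumerate}
\end{proof}

We can now settle the conjecture of \cite{CKLS}, which was made for one equilateral simplex.

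\begin{coro}
In the setting of (iii), let $\mu=\prod_td_t^k$, and write
$W=w^{(1)}/\lambda+w^{(2)}(k)/\lambda^2+O(\lambda^{-3})$. Then $w^{(2)}$ is a polynomial in $k$ of degree at most two.
For one equilateral simplex with $\bar a_t=1$ and scalar $\alpha$,
\be\label{NLO}
w^{(2)}_{tt'}(k)-w^{(2)}_{tt'}(0)=\frac{4k^2}{\alpha^2}
+k\left[\frac2{5\alpha^2}+\frac4\alpha\,\big(3G-2\alpha G^2\big)_{tt'}\right].
\ee
\end{coro}

\begin{proof}
Each factor of $k$ comes from a measure vertex. By \eqref{count}, the coefficient of $\lambda^{-2}$ in
$\mean{h_th_{t'}}_{\rm c}$ is affine in $k$, and so is the coefficient of $\lambda^{-1}$ in $\mean{h_t}$. The first claim
follows from $W_{tt'}=\mean{h_th_{t'}}_{\rm c}+\mean{h_t}\mean{h_{t'}}$.

For the equilateral simplex, integrate over the nine angles first. The phase becomes $R(a)-\Theta\cdot a$, where
$R=a\cdot\bar\theta(a)$ is homogeneous of degree $1$. The leading prefactor is homogeneous of degree $-9/2$.

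The trees with one $k$-vertex are obtained by adding $k\sum\log a_t$ to the exponent and working to first order
in $s=k/(\alpha\lambda)$. The saddle moves to $a_t=1+s$. The inverse covariance becomes $\alpha(1+s)-iH(1-s)$, and
$\partial h_t/\partial a_t$ becomes $2(1+s)$. So $\mean{h_th_{t'}}_{\rm c}$ changes by
$(4s/\lambda)(3G-2\alpha G^2)_{tt'}$.

For the 1-point function, integrate by parts with the vector field $\sum_t a_t\,\partial/\partial a_t$:
\be
10+10k-\tfrac92-\lambda\alpha\sum_t\mean{a_t(a_t-1)}+i\lambda\mean{R-\Theta\cdot a}=O(\lambda^{-1}).
\ee
The last term on the left tends to $\frac i2{\rm tr}\,HG=\frac12(\alpha\,{\rm tr}\,G-10)$. Also
$a_t(a_t-1)=\frac12h_t+\frac12(a_t-1)^2$. The terms in ${\rm tr}\,G$ cancel, and symmetry gives
$\mean{h_t}=(2k+\frac1{10})/(\alpha\lambda)+O(\lambda^{-2})$. Adding the two contributions gives \eqref{NLO}.
\end{proof}

\section{Conclusions and Outlook}
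\label{SecConc}

The selection mechanism found for one simplex in \cite{Rovelli,LS} extends to triangulations of any size. On the
backgrounds covered by the theorem, the boundary phase picks one exponential of the Regge action at every
vertex. The area correlations are then those of area Regge calculus, to all orders. The result has limits, which
suggest further problems.

\begin{itemize}
\item \emph{Removing the cutoff in case (B).} With interior vertices, terms with zero spins need not be
negligible. Subdivide a generic simplex $12345$ by a vertex $0$, take $\mu=\prod d_t^k$, and name triangles by their
vertices. Keep only the terms with zero spin on the four triangles $01i$. Admissibility forces
$d_{0ij}=d_{1ij}$, so the simplex $02345$ gives the original $\{10j\}$. Each simplex $01ijl$ gives
$(-1)^{d_{ijl}-1}$ times an intertwiner dimension, divided by $d_{1ij}d_{1jl}d_{1il}$, and the four signs multiply
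to $1$. By the theorem for $V=1$, these terms sum to a non-zero constant times a power of $\lambda$ at leading
order. For interior edges without interior vertices, we do not know whether the cutoff can be removed.

\item \emph{Zero modes.} Part (i) needs no regulator. Part (iii) needs $\alpha_{\rm int}$ only to lift the null
modes of \eqref{lin}. These include the displacements of interior vertices. We have not shown that there are no others.

\item \emph{Large lattices.} Our estimates are not uniform in $V$, and a regular lattice may lie in the exceptional
set of Proposition \ref{propB}. Both points must be addressed to connect \eqref{W} with the gravitons of area Regge
calculus \cite{Dittrich}.

\item \emph{Other vertices.} The known defects of the BC angle correlations \cite{AR} remain. The argument of
Proposition \ref{propB} relies mainly on locality and the Schl\"afli identity, so it may also be useful for the EPRL model.
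\end{itemize}

\appendix
\section*{Appendix: Geometry of the equilibria of a 4-simplex}

Throughout, $(ijk)$ is a cyclic permutation of $(123)$. An equilibrium defines bivectors
$B_{IJ}=a_{IJ}\,n_I\wedge U_{IJ}$, as in \cite{BC}. They satisfy $B_{IJ}=-B_{JI}$ and the closure condition
$\sum_JB_{IJ}=0$. If $a_{IJ}>0$, the plane of $B_{IJ}$ contains $n_I$ and $n_J$, and these two vectors together
with $B_{IJ}$ determine $\theta_{IJ}$.

Suppose that $n_1,n_2,n_3$ span a 3-space $E$, with unit normal $e$, and that all areas except possibly $a_{45}$ are
positive. Represent a bivector by a pair $(F,P)$ of vectors in $E$, where $v\wedge w\mapsto(v\times w,0)$ and
$v\wedge e\mapsto(0,v)$ for $v,w\in E$. Its squared norm is $F^2+P^2$. The wedge product of two bivectors is
proportional to $F\cdot P'+F'\cdot P$.

We have $B_{ij}=(q_k,0)$, where $q_k=a_{ij}\,n_i\times n_j/\sin\theta_{ij}$. These vectors form a basis of $E$. Writing
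$\rho_k=|q_k|=a_{ij}$,
\be\label{cos}
\frac{q_i\cdot q_j}{\rho_i\rho_j}=\cot\theta_{ik}\cot\theta_{jk}+\frac{\cos\theta_{ij}}{\sin\theta_{ik}\sin\theta_{jk}} .
\ee
The dual basis $q_i^*$ is parallel to the $n_i$. Put $R_i=q_j-q_k$. Closure at $i$ gives
\be
B_{i4}=(F_i,\,m_iq_i^*),\qquad B_{i5}=(R_i-F_i,\,-m_iq_i^*),\qquad F_i\in{\rm span}(q_j,q_k).
\ee
The planes of $B_{i4}$ and $B_{j4}$ share $n_4$, so $m_j\,F_i\cdot q_j^*+m_i\,F_j\cdot q_i^*=0$. Using $n_5$, the same
holds with $R-F$ in place of $F$. Adding the two equations gives $m_i=m_j=:m$. The norms and the closure at $4$ give
\be\label{norms}
\begin{gathered}
F_i\cdot R_i=b_i:=\tfrac12\big(a_{i4}^2-a_{i5}^2+R_i^2\big),\qquad a_{i4}^2=F_i^2+m^2(q_i^*)^2,\\
a_{45}^2=\Big(\sum_iF_i\Big)^2+m^2\Big(\sum_iq_i^*\Big)^2 .
\end{gathered}
\ee
There are two cases.
\begin{itemize}
\item If $m=0$, then $n_4$ lies in $E$ and is orthogonal to each $F_i$. So $F_1,F_2,F_3$ are linearly dependent.
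\item If $m\neq0$, the matrix $F_i\cdot q_j^*$ is antisymmetric. So $F_i=z_kq_j-z_jq_k$ for some $z\in\R^3$, and
\be\label{zeq}
c_{jk}z_k+c_{kj}z_j=b_i,\qquad c_{jk}=q_j\cdot(q_j-q_k).
\ee
This linear system has determinant $D=c_{12}c_{23}c_{31}+c_{21}c_{32}c_{13}$.
\end{itemize}

A Euclidean simplex has $m\ne0$, and hence $a_{i4}^2>b_i^2/R_i^2$. So there are exactly two vectors
$F_i^\pm\in{\rm span}(q_j,q_k)$ with $F_i^\pm\cdot R_i=b_i$ and $|F_i^\pm|=a_{i4}$. We call the simplex \emph{rigid} at
$x_4x_5$ if
\be
D\neq0\qquad\text{and}\qquad\det(F_1^\pm,F_2^\pm,F_3^\pm)\neq0\ \text{ for all eight choices of signs}.
\ee

\subsection*{Proof of Lemma \ref{rigid}}

(a) After an $\OO(4)$ transformation, $n_I=\bar n_I$ for $I\le4$. Then $B_{IJ}=\bar B_{IJ}$ for $I,J\le4$, and closure
gives $B_{I5}=\bar B_{I5}$. So $n_5$ lies in all the planes ${\rm span}(\bar n_I,\bar n_5)$, and $n_5=\pm\bar n_5$.

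(b) We may assume $n_i=\bar n_i$, so that the $q_i$ and $b_i$ are those of the simplex. If $m=0$, each $F_i$ is one of
the $F_i^\pm$ and the three are dependent. This contradicts rigidity. So $m\ne0$, \eqref{zeq} determines $z$, and
\eqref{norms} determines $m^2$. The reflection $e\to-e$ fixes the sign of $m$. All the bivectors now equal those of the
simplex. Hence $a_{45}=\bar a_{45}$, and $n_4=\pm\bar n_4$, $n_5=\pm\bar n_5$ as in (a).

(c) We differentiate these arguments. After an infinitesimal rotation, the first four normals in (a), or the first
three in (b), have zero variation. In (a), closure gives $\dot B=0$. In (b), $D\neq0$ gives $\dot z=0$ and $m\ne0$ gives
$\dot m=0$, so again $\dot B=0$. The variation of each remaining normal then lies in all the planes of its bivectors. So
it is parallel to that unit normal, and vanishes.

(d) The Euclidean simplices form a convex cone in the squared lengths. On this cone, $D$ and the eight ratios
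$\det(F^\pm)/\det(q)$ are analytic. So one rigid example suffices.

Take a simplex invariant under permutations of $x_1,x_2,x_3$ and under $x_4\leftrightarrow x_5$, with
$a_{12}\ne a_{14}$. All the $c_{jk}$ equal $R_1^2/2$, so $D>0$. Also $2F_i^\pm=q_j-q_k\pm\eta\,(q_j+q_k)$ with
$\eta>0$, and $\eta\neq1$ because $a_{12}\neq a_{14}$. The ratios are $\pm\eta(3+\eta^2)/4$ and $\pm\eta(1-\eta^2)/4$, which
are non-zero. \qed

\subsection*{Proof of Lemma \ref{family}}

Put $\beta=\theta-\bar\theta$, and shrink the open set so that the areas are independent. By \eqref{schl}, $\beta$ is
the gradient of a function of the areas. The functions $a_{IJ}$ and $e^{i\beta_{IJ}}$ are algebraic and non-zero.
Polynomial and differential identities among algebraic functions persist under simultaneous analytic continuation.
We use this in two limits. Scalar products are continued as complex bilinear forms.

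\begin{enumerate}
\item \emph{The $\beta_{ij}$ do not depend on $a_{45}$.} Set $x_4=x_5+s\,w$, with $w\in\mathbb C^4$, and continue to a
neighbourhood of a generic point of $s=0$. By Puiseux's theorem, each of our functions is there a power of $s$ times a
non-vanishing holomorphic function of a root of $s$ and of the other variables. So the forms $d\beta_{IJ}$, taken at
fixed $s$, have limits as $s\to0$.

In this limit $da_{ij}\to0$ and $da_{i5}\to\pm da_{i4}$. The functions $a_{i4}$ and $a_{45}$ do not depend on $x_4$, and
by hypothesis neither does $\beta_{45}$. Multiply the identity $\sum d\beta_{IJ}\wedge da_{IJ}=0$ by
$da_{14}\wedge da_{24}\wedge da_{34}$, and let $s\to0$. We get
\be
d\beta_{45}\wedge da_{45}\wedge da_{14}\wedge da_{24}\wedge da_{34}=0 .
\ee
So $\beta_{45}$ depends only on these four areas. Therefore
$\partial\beta_{ij}/\partial a_{45}=\partial\beta_{45}/\partial a_{ij}=0$.

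\item \emph{A limit in which only $a_{45}$ varies.} In this step and the following ones, unprimed $q,F,z,m$ refer to the
simplex. The Gram matrix of the $q_i$, together with $z$ and $m^2$, determines the simplex. So these ten quantities are
generically local coordinates. Replace them by $(\rho,\gamma,z,u)$, where
\be
u=m^{-2},\qquad q_i\cdot q_j=\rho_i\rho_j\,(-1+u\gamma_k),
\ee
and continue to a neighbourhood of a generic point of $u=0$. The Gram matrix is invertible there. As $u\to0$,
\be\label{lim}
q_i^*\cdot q_j^*\to-\frac1{2\rho_i\rho_j},\qquad \frac{(q_i^*)^2}u\to-\frac{\gamma_i}{2\rho_i^2},\qquad
D\to2\rho_1\rho_2\rho_3\prod_{i<j}(\rho_i+\rho_j).
\ee
The nine areas other than $a_{45}$ are thus holomorphic at $u=0$. Together with $u$ they form local coordinates: at
$u=0$ they give $\rho$ directly, then $z$ by \eqref{zeq}, then $\gamma$ by \eqref{norms}. Fix generic values of these nine
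areas and let $u\to0$. By step 1, the $\beta_{ij}$ stay constant.

\item \emph{The angles in this limit.} By \eqref{lim},
\[
\cos^2\bar\theta_{ij}=\frac{(q_i^*\cdot q_j^*)^2}{(q_i^*)^2(q_j^*)^2}\sim\frac1{u^2\gamma_i\gamma_j}.
\]
Hence $\cot\bar\theta_{ij}=\pm i+O(u^2)$. By \eqref{cos}, the sign is the same for all three angles. With this sign, put
$\zeta_k=e^{\pm i\beta_{ij}}$. The addition formulae give
\be
\cos\theta_{ij}=\zeta_k\cos\bar\theta_{ij}\,(1+O(u^2)),\qquad
\sin\theta_{ij}=\zeta_k\sin\bar\theta_{ij}\,(1+O(u^2)).
\ee
The Gram determinant of $n_1,n_2,n_3$ then grows like $u^{-3}$, so it is not identically zero.

After shrinking the original real open set, the decomposition at the start of this Appendix therefore applies to our
equilibrium. We denote its data by primes. We may assume that $m'$ vanishes either identically or nowhere on that set, and
we continue the corresponding equations. Equation \eqref{cos} gives
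\be\label{gam}
q_i'\cdot q_j'=\rho_i\rho_j\,(-1+u\gamma_k'),\qquad \frac{\gamma_k'}{\gamma_k}\to\frac{\zeta_k}{\zeta_i\zeta_j}.
\ee
So the primed and unprimed Gram matrices have the same limit, and \eqref{lim} also holds with primes.

\item \emph{The case $m'=0$ is impossible.} The component of $F_i'$ orthogonal to $R_i'$ would have square
$a_{i4}^2-b_i'^2/R_i'^2$. This has the same limit as
\[
a_{i4}^2-\frac{b_i^2}{R_i^2}=(z_k-z_j)^2\,\frac{\rho_j^2\rho_k^2-(q_j\cdot q_k)^2}{R_i^2}+\frac{(q_i^*)^2}u
\ \longrightarrow\ -\frac{\gamma_i}{2\rho_i^2}\neq0 .
\]
Work with components in the basis $q'$. The direction orthogonal to $R_i'$ in ${\rm span}(q_j',q_k')$ tends to that of
$q_j'/\rho_j+q_k'/\rho_k$, whose square tends to zero. So $F_i'$ diverges along this direction, while its component
along $R_i'$ stays bounded. The three limiting directions are linearly independent. Hence the $F_i'$ are independent for
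small $u$, which contradicts $m'=0$.

\item \emph{The case $m'\neq0$.} The systems \eqref{zeq} for $z$ and $z'$ have the same invertible limit, so
$z'-z\to0$. Both $(\sum q_i^*)^2$ and $(\sum q_i'^*)^2$ tend to $-\sum_{i<j}1/(\rho_i\rho_j)\neq0$. Comparing the two
expressions \eqref{norms} for $a_{45}^2$ gives $u\,m'^2\to1$. Comparing those for $a_{i4}^2$ then gives
$\gamma_i'/\gamma_i\to1$.

By \eqref{gam}, $\zeta_k=\zeta_i\zeta_j$ for every $k$. So $\zeta_k=\pm1$ and $\zeta_1\zeta_2\zeta_3=1$. This holds on an
open set of values of the nine areas, and hence identically. After flipping at most one of $n_1,n_2,n_3$, we have
$\theta_{ij}=\bar\theta_{ij}$ on the original open set. That set contains a rigid simplex by Lemma \ref{rigid}(d). There
the equilibrium is geometric by Lemma \ref{rigid}(b). \qed
\end{enumerate}

\end{document}
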